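\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\be}{{\rm b}_1}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of torus stability for $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the torus stability theorem of Mondello, Mondino and Perales for compact $\RCD^*(K,N)$ spaces with almost non-negative Ricci curvature and maximal revised first Betti number, together with the accompanying bound on that number. Rectifiability and the existence of a finite cover close to a flat torus follow from the splitting theorem and an elementary choice of deck transformations. For integer $N$, a doubling inequality for scalar harmonic functions shows directly that the Albanese map is a bi-H\"older homeomorphism. No Reifenberg theorem, transformation theorem or topological rigidity result is invoked.
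\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\RCD^*(K,N)$ condition expresses, for a metric measure space $(X,\sfd,\mm)$, that its Ricci curvature is at least $K$ and its dimension at most $N$. Mondino and Wei \cite{MW} showed that such a space has a universal cover, whose deck group $\bar\pi_1(X)$ is called the \emph{revised fundamental group}. When $X$ is compact, the rank of the abelianisation of $\bar\pi_1(X)$ is the \emph{revised first Betti number} $\be(X)$.

Mondello, Mondino and Perales \cite{MMP} carried two Riemannian results over to this setting:
\begin{itemize}
\item the bound on the first Betti number due to Gromov \cite{Gro} and Gallot \cite{Gal83};
\item the stability of tori in the case of equality, due to Colding \cite{Col} and Cheeger--Colding \cite{CC}.
\end{itemize}
The purpose of this note is to prove both extensions in a simpler way. Throughout, $n:=\lfloor N\rfloor$.

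\begin{theorem}[Upper bound on $\be(X)$]\label{thm:betti}
Let $N\in[1,\infty)$. There are $\eps(N)>0$ and a positive function $C(N,t)$, equal to $n$ for $t\ge-\eps(N)$, such that every compact $\RCD^*(K,N)$ space with $\diam(X)\le D$ satisfies $\be(X)\le C(N,KD^2)$.
\end{theorem}

In the next statement, $\eps(\delta|N)$ tends to $0$ with $\delta$ for fixed $N$. Measured Gromov--Hausdorff (mGH) closeness is not scale invariant, so we normalise the diameter, as in \cite[Section 6]{MMP}, and compare probability measures.

\begin{theorem}[Torus stability]\label{thm:main}
Let $N\in[1,\infty)$. There is $\delta(N)>0$ such that the following holds for $0<\delta\le\delta(N)$. Let $(X,\sfd,\mm)$ be a compact $\RCD^*(K,N)$ space with $K\diam(X)^2>-\delta$ and $\be(X)=n$, rescaled so that $\diam(X)=1$.
\begin{enumerate}
\item $X$ has essential dimension $n$ and is $n$-rectifiable as a metric measure space.
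\item Some finite cover of $X$ is $\eps(\delta|N)$-mGH close to a flat $n$-torus of injectivity radius at least $1/2$ and diameter at most $5n/2$.
\item If $N$ is an integer, then $\mm$ is a constant multiple of $\cH^N$ and $X$ is bi-H\"older homeomorphic to a flat $N$-torus. More precisely, if $\alpha\in(1,2)$ and $\delta\le\delta(N,\alpha)$, there are a flat torus $T$ and a homeomorphism $\cA:X\to T$ with
\[
c(N)\,\sfd(x,y)^\alpha\le\sfd_T(\cA x,\cA y)\le\sfd(x,y)\qquad\text{for all }x,y\in X,
\]
where $c(N)>0$.
\end{enumerate}
\end{theorem}

The proof in \cite{MMP} produces Euclidean factors one at a time by excess estimates and almost splitting. It then uses equivariant Gromov--Hausdorff convergence, the metric Reifenberg theorem \cite{CC,KaM} and Smith theory. Zamora and Zhu \cite{ZaZ} observed that a further step is needed in (3), because a bi-H\"older homeomorphism between a finite cover and a torus need not descend to $X$. They supplied it by an equivariant version of the eigenfunction construction of Honda and Peng \cite{HP}. More general results have since been obtained by Wang \cite{Wang} and by Huang, Huang, Wang and Zhu \cite{HHWZ}. These authors construct equivariant almost splitting maps by averaging, and apply the transformation and canonical Reifenberg theorems \cite{CJN,BNS,HP}.

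The work closest to our proof of (3) is that of Carron, Mondello and Tewodrose \cite{CMT}. Following a proposal of Gallot \cite{Gal98}, they show that the Albanese map of a smooth manifold with $\be$ equal to its dimension is a diffeomorphism under a strong Kato bound. They use Bochner's formula to prove that the map is almost splitting, and conclude with a canonical Reifenberg theorem. We use the same map and dispense with both steps.

\subsection{Outline of the arguments and plan of the paper}
Everything takes place on the maximal free abelian cover $Y$ of $X$.

In Section \ref{s:betti} we choose short deck transformations of maximal determinant. They generate a copy of $\Z^{\be(X)}$ whose displacement is comparable to a norm at \emph{every} point of $Y$. This variant of Gromov's lemma \cite{Gro} uses the classical device behind Auerbach bases, and gives Theorem \ref{thm:betti} at once.

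In Section \ref{s:euclid} we show that the covers converge to $\R^n$ as $\delta\to0$. This is the cocompact splitting argument of Cheeger and Gromoll \cite{CG} followed by a count of orbit points; compare \cite{Col,MMP,HHWZ}. Claims (1) and (2) are deduced in Section \ref{s:onetwo}.

Section \ref{s:three} treats the equivariant harmonic map $u:Y\to\R^n$. Equivariance alone forces each function $\langle\xi,u\rangle$ to grow linearly at large scales. A blow-up and Liouville's theorem then show that, at all smaller scales, doubling the radius multiplies its growth by at most $2^\alpha$. Local injectivity follows by solving $n-1$ linear equations for $\xi$, and openness by looking at a nearest point. Thus $u$ is a covering of $\R^n$, hence a homeomorphism, and it descends to $X$ by construction.

The idea of applying a Liouville theorem at the first bad scale comes from the transformation theorem of Cheeger, Jiang and Naber \cite[Section 7]{CJN}; see also Huang and Huang \cite{HH}. The simplification here is that it can be applied to one function at a time, starting from equivariance. No Gram matrix, Hessian estimate or transformation matrix is needed.

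The general theorems we quote are stated in Section \ref{s:background}. No result of \cite{MMP} is used.

\section{Background}\label{s:background}

All measures have full support. We assume $N>1$; the case $N=1$ is settled in Remark \ref{rem:one}. The conditions $\RCD^*(K,N)$ and $\RCD(K,N)$ are equivalent \cite{CM,Li}, and we write the latter. Isomorphisms of metric measure spaces are allowed to multiply the measure by a constant.

\subsection{Comparison, compactness and splitting}
An $\RCD(-\delta,N)$ space, $\delta\ge0$, is proper and geodesic. It satisfies the Bishop--Gromov inequality \cite{Stu}: the ratio $\mm(B_r(x))/V_\delta(r)$ is non-increasing in $r$, where
\[
V_\delta(r):=\int_0^r\big(\kappa^{-1}\sinh\kappa t\big)^{N-1}dt,\qquad \kappa=\sqrt{\delta/(N-1)},\qquad V_0(r):=r^N/N.
\]

If $\delta_i\to0$, pointed $\RCD(-\delta_i,N)$ spaces $(Z_i,z_i)$ with normalised measures subconverge in the pointed mGH (pmGH) sense to an $\RCD(0,N)$ space $(Z,z)$ \cite{GMS,EKS}. We realise the convergence by Borel approximations $\varphi_i:B_{R_i}(z_i)\to Z$, with $R_i\to\infty$. By the Arzel\`a--Ascoli theorem, measure-preserving isometries $\gamma_i$ of $Z_i$ with $\sfd(z_i,\gamma_iz_i)$ bounded subconverge to a measure-preserving isometry $g$ of $Z$. This means that $\sfd(\varphi_i\gamma_iy,g\varphi_iy)\to0$ uniformly on $B_R(z_i)$ for each $R$.

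\begin{theorem}[Splitting \cite{Gig}]\label{thm:split}
An $\RCD(0,M)$ space containing a line is isomorphic to $\R\times W$, where $W$ is an $\RCD(0,M-1)$ space if $M\ge2$, and a point if $1\le M<2$.
\end{theorem}

\subsection{Dimension and volume}
For an $\RCD(K,N)$ space there is an integer $k\le N$, the \emph{essential dimension}, such that $\R^k$ is the unique tangent space at $\mm$-almost every point \cite{MN,BS}. The space is then \emph{$k$-rectifiable as a metric measure space}: up to a null set it is a countable union of Borel sets bi-Lipschitz to subsets of $\R^k$, on which $\mm\ll\cH^k$ \cite{MN,KeM,DMR,GP}.

\begin{theorem}[{\cite[Theorem 1.5]{Kit}}]\label{thm:lsc}
The essential dimension is lower semicontinuous under pmGH convergence of $\RCD(K,N)$ spaces.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.3]{Hon}}]\label{thm:honda}
If $N\ge1$ is an integer, a compact $\RCD^*(K,N)$ space of essential dimension $N$ has $\mm=c\cH^N$ for some $c>0$.
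\end{theorem}

\begin{theorem}[\cite{DPG}]\label{thm:vol}
Let $N=n$, let $\omega_n$ be the volume of the Euclidean unit ball, and consider $\RCD(-\delta,n)$ spaces with measure $\cH^n$.
\begin{enumerate}
\item[(a)] Every ball satisfies $\cH^n(B_r(x))\le n\omega_nV_\delta(r)$.
\item[(b)] Along a pointed GH convergent sequence of such spaces, $\cH^n(B_R(z_i))\to\cH^n(B_R(z))$ for all $R$. If these limits are positive, the convergence is pmGH, with limit measure $\cH^n$.
\item[(c)] If $\delta=0$ and $\cH^n(B_R(z))=\omega_nR^n$ for all $R$, the space is $\R^n$.
\end{enumerate}
\end{theorem}

\subsection{Harmonic functions}
A function $v\in W^{1,2}_{\rm loc}$ is \emph{harmonic} if $\int\langle\nabla v,\nabla\phi\rangle\,d\mm=0$ for every compactly supported Lipschitz $\phi$. Harmonic functions on an $\RCD(-\delta,N)$ space are locally Lipschitz. A positive harmonic function $w$ on $B_{2R}(x)$ satisfies the Cheng--Yau estimate $|\nabla\log w|\le C(N)/R$ on $B_R(x)$, provided $\delta R^2\le1$; see \cite{Jia} and \cite[Theorem 1.6]{ZhZ}.

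Put
\[
M_v(x,r):=\max_{\bar B_r(x)}v-v(x).
\]
Apply the estimate to $w=v(x)+M_v(x,2R)+\eta-v$, with $\eta>0$. Integration along geodesics from $x$ gives $w\le e^{C(N)}w(x)$ on $B_R(x)$. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:grad}
|\nabla v|\le C(N)\,R^{-1}M_v(x,2R)\quad\text{a.e.\ on }B_R(x),\qquad\text{if }\delta R^2\le1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.4]{AH}}]\label{thm:stab}
Let $(Z_i,z_i)\to(Z,z)$ be pmGH convergent $\RCD(K,N)$ spaces. Let $w_i$ be harmonic on $Z_i$, with $w_i(z_i)=0$ and $\sup_i\Lip(w_i|_{B_R(z_i)})<\infty$ for each $R$. Then a subsequence converges locally uniformly to a harmonic function on $Z$.
\end{theorem}

\subsection{Covering spaces}
Let $X$ be a compact $\RCD(K,N)$ space of diameter $1$, and let $\pi:Y\to X$ be a connected regular cover with deck group $G$. With the lifted length metric and measure, $Y$ is $\RCD(K,N)$, since the condition is local; see \cite[Section 3]{EKS} and \cite[Lemma 2.18]{MW}. The group $G$ acts freely by measure-preserving isometries. Its orbits are closed and discrete, and lifting geodesics shows that each orbit meets every closed unit ball.

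\section{Upper bound on the revised first Betti number}\label{s:betti}

We keep the notation just introduced. For $x\in Y$, consider the finite set
\[
S_x:=\{\gamma\in G:\sfd(x,\gamma x)\le3\}.
\]
The first lemma is the usual \v Svarc--Milnor argument.

\begin{lemma}\label{lem:chain}
If $\sfd(x,y)\le k$ for an integer $k\ge1$, then $y=s_1\cdots s_{k-1}z$ with $s_j\in S_x$ and $z\in\bar B_2(x)$. In particular, if $\sfd(x,\gamma x)\le k$, then $\gamma$ is a product of $k$ elements of $S_x$.
\end{lemma}

\begin{proof}
Take points $x=y_0,\dots,y_k=y$ with consecutive distances at most $1$. Choose $g_j\in G$ with $\sfd(g_jx,y_j)\le1$ and $g_0=\mathrm{id}$. Then $s_j:=g_{j-1}^{-1}g_j$ and $z:=g_{k-1}^{-1}y$ have the required properties. If $y=\gamma x$, then $z=s_kx$ for some $s_k\in S_x$, and $\gamma=s_1\cdots s_k$ because the action is free.
\end{proof}

Applied to the universal cover, the lemma shows that $\bar\pi_1(X)$ is finitely generated. Its abelianisation modulo torsion is therefore a group $\Lambda\cong\Z^b$, where $b=\be(X)$. \emph{From now on, $Y$ is the cover of $X$ with deck group $\Lambda$.}

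\begin{lemma}\label{lem:lattice}
There is an injective homomorphism $\Z^b\to\Lambda$, $a\mapsto\gamma_a$, with image of finite index, such that
\begin{equation}\label{eq:disp}
|a|_\infty\le\sfd(x,\gamma_ax)\le5|a|_1\qquad\text{for all }a\in\Z^b,\ x\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p\in Y$ and regard $\Lambda$ as a lattice in $\R^b$. The set $S_p$ generates $\Lambda$, so it spans $\R^b$. Choose $s_1,\dots,s_b\in S_p$ maximising $|\det(s_1,\dots,s_b)|$, and set $\gamma_a:=\sum_ja_js_j$. By Cramer's rule, every element of $S_p$ has coordinates in $[-1,1]$ in this basis. Lemma \ref{lem:chain} thus gives
\[
|a|_\infty\le\sfd(p,\gamma_ap)+1.
\]

Since $\Lambda$ is abelian, the $2$-Lipschitz function $x\mapsto\sfd(x,\gamma x)$ is $\Lambda$-invariant for each $\gamma\in\Lambda$. It therefore differs from its value at $p$ by at most $2$. Hence each $s_j$ moves every point by at most $5$, which proves the upper bound. Moreover, for every integer $k\ge1$,
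\[
k|a|_\infty\le\sfd(x,\gamma_{ka}x)+3\le k\,\sfd(x,\gamma_ax)+3 .
\]
Dividing by $k$ and letting $k\to\infty$ proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
We may assume that $X$ is not a point. Rescaled to diameter $1$, it is $\RCD(-\delta,N)$ with $\delta=\max\{-KD^2,0\}$. By \eqref{eq:disp}, the balls $B_{1/2}(\gamma_ap)$ are disjoint, and they have equal measure. The Bishop--Gromov inequality gives
\[
\#\{a\in\Z^b:|a|_1\le m\}\le V_\delta(5m+1)/V_\delta(1/2).
\]
Taking $m=1$ yields $b\le V_\delta(6)/V_\delta(1/2)$.

If $b\ge n+1$, counting the vectors in $\{0,\dots,k\}^{n+1}\times\{0\}$ yields
\[
(k+1)^{n+1}\le V_\delta\big(5(n+1)k+1\big)/V_\delta(1/2).
\]
As $\delta\to0$, the right-hand side tends to $(10(n+1)k+2)^N$. Since $n+1>N$, we can fix $k=k(N)$ so that this limit is less than $(k+1)^{n+1}$. Thus $b\le n$ whenever $\delta\le\eps(N)$, for a suitable $\eps(N)>0$. The two bounds define $C(N,t)$.
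\end{proof}

\section{Convergence of the covers to Euclidean space}\label{s:euclid}

Call $(X_i)$ a \emph{maximal sequence} if $X_i$ is $\RCD(-\delta_i,N)$ with $\delta_i\to0$, $\diam(X_i)=1$ and $\be(X_i)=n$. Denote by $Y_i$, $\Lambda_i$ and $\gamma_{i,a}$ the objects of Section \ref{s:betti}.

Arguing by contradiction, Theorem \ref{thm:main} reduces to the following assertion. Along a subsequence of any maximal sequence, claims (1) and (3) hold, the latter for any fixed $\alpha$, and suitable finite covers converge to a torus as in (2). We fix a maximal sequence for the rest of the paper.

\begin{proposition}\label{prop:euclid}
For any points $x_i\in Y_i$, the spaces $(Y_i,x_i)$, with normalised measures, converge in the pmGH sense to $\R^n$ with a multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
Let $(Z,z)$ be a subsequential limit. It is an $\RCD(0,N)$ space. Taking limits of deck transformations and of the points $\gamma_{i,a}x_i$, we see that:
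\begin{enumerate}
\item[(i)] every point of $Z$ is mapped into $\bar B_1(z)$ by some measure-preserving isometry;
\item[(ii)] for every integer $k\ge1$, the ball $\bar B_{5nk}(z)$ contains $(k+1)^n$ points at mutual distance at least $1$.
\end{enumerate}
Let $\ell\in[0,N]$ be the largest integer such that $Z\cong\R^\ell\times W$, where $W$ is a point or an $\RCD(0,N-\ell)$ space with $N-\ell\ge1$.

Suppose that $W$ is not compact. Then it contains a ray $\sigma$, and the spaces $(W,\sigma(j))$ subconverge to an $\RCD(0,N-\ell)$ space $W'$ containing a line. By (i), every pointed limit of $(Z,(0,\sigma(j)))$ is isomorphic to $Z$, so $Z\cong\R^\ell\times W'$. Applying Theorem \ref{thm:split} to $W'$ contradicts the maximality of $\ell$.

Hence $W$ is compact, and a $1$-separated subset of $\bar B_R(z)$ has $O(R^\ell)$ points as $R\to\infty$. By (ii), $\ell\ge n$. Therefore $\ell=n$ and $N-\ell<1$, so $W$ is a point.
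\end{proof}

\section{Proof of Theorem \ref{thm:main}, first and second claims}\label{s:onetwo}

\begin{proof}[Proof of the first claim]
By Proposition \ref{prop:euclid} and Theorem \ref{thm:lsc}, the essential dimension of $Y_i$ is at least $n$ for large $i$. It is an integer not exceeding $N$, so it equals $n$. The same holds for $X_i$, which is locally isomorphic to $Y_i$. Rectifiability follows from the structure theory recalled in Section \ref{s:background}.
\end{proof}

\begin{proof}[Proof of the second claim]
Fix $x_i\in Y_i$ and approximations $\varphi_i$ realising $(Y_i,x_i)\to(\R^n,0)$.

\textbf{Step 1.} The limit lattice.
Along a subsequence, $\gamma_{i,a}$ converges to an isometry $g_a$ of $\R^n$ for every $a\in\Z^n$. The map $a\mapsto g_a$ is a homomorphism and satisfies \eqref{eq:disp}. A Euclidean isometry with bounded displacement is a translation, so $g_a$ is the translation by a vector $\lambda(a)$ with
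\[
|a|_\infty\le|\lambda(a)|\le5|a|_1.
\]
Thus $T':=\R^n/\lambda(\Z^n)$ is a flat torus of injectivity radius at least $1/2$ and diameter at most $5n/2$. We show that it is the limit of the finite covers $X_i':=Y_i/\{\gamma_{i,a}\}_{a\in\Z^n}$ of $X_i$. Let $q_i:Y_i\to X_i'$ and $q:\R^n\to T'$ be the projections.

\textbf{Step 2.} Convergence of the distances.
Put $R:=3n+1$. For $y,y'\in B_R(x_i)$ we have $\sfd(q_iy,q_iy')=\min_a\sfd(y,\gamma_{i,a}y')$, and by \eqref{eq:disp} only the indices $|a|_\infty\le5R$ matter. For large $i$, the same is true of $\sfd(q\varphi_iy,q\varphi_iy')$. As these indices form a fixed finite set,
\begin{equation}\label{eq:quot}
\sup_{y,y'\in B_R(x_i)}\big|\sfd(q_iy,q_iy')-\sfd(q\varphi_iy,q\varphi_iy')\big|\longrightarrow0 .
\end{equation}
In particular, the ball $B_R(q_ix_i)=q_i(B_R(x_i))$ eventually has diameter less than $R-1$. Since $X_i'$ is geodesic, this ball is all of $X_i'$.

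Choose a Borel section $\sigma_i:X_i'\to B_R(x_i)$ of $q_i$ and set $\psi_i:=q\circ\varphi_i\circ\sigma_i$. By \eqref{eq:quot}, the maps $\psi_i:X_i'\to T'$ are GH approximations with errors tending to $0$, and $\sfd(\psi_iq_iy,q\varphi_iy)\to0$ uniformly on $B_R(x_i)$.

\textbf{Step 3.} Convergence of the measures.
By \eqref{eq:disp}, the maps $q_i$ and $q$ are injective and measure-preserving on balls of radius $1/3$. Let $f\in C(T')$ be supported in $B_{1/4}(qz)$, where $|z|\le5n/2$, and choose $z_i\in Y_i$ converging to $z$. For large $i$, the function $f\circ\psi_i$ vanishes outside $B_{1/3}(q_iz_i)$. Hence
\[
\int_{X_i'}f\circ\psi_i\,d\mm_{X_i'}=\int_{B_{1/3}(z_i)}f\circ q\circ\varphi_i\,d\mm_{Y_i}+o(1)\longrightarrow\theta\int_{T'}f\,d\cH^n ,
\]
where $\theta\cH^n$ is the limit measure on $\R^n$. A partition of unity extends this to all $f\in C(T')$. Dividing by the total masses gives the claim.
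\end{proof}

\section{Proof of Theorem \ref{thm:main}, third claim}\label{s:three}

Let $N=n\ge2$ and fix $\alpha\in(1,2)$. By the first claim and Theorem \ref{thm:honda}, the measure of $X_i$ is a multiple of $\cH^n$ for large $i$. We normalise it to be $\cH^n$, and assume $\delta_i\le1/4$. The constants $c_0,c_1,c>0$ below depend only on $n$.

We first record the standard fact that volume comparison carries Proposition \ref{prop:euclid} down to all smaller scales.

\begin{lemma}\label{lem:flat}
For any $x_i\in Y_i$ and $r_i\in(0,6]$, the rescaled spaces $(Y_i,\sfd/r_i,\cH^n,x_i)$ converge to $\R^n$ in the pmGH sense.
\end{lemma}

\begin{proof}
The ratio $\cH^n(B_r(x_i))/(n\omega_nV_{\delta_i}(r))$ is non-increasing in $r$, and is at most $1$ by Theorem \ref{thm:vol}(a). For each fixed $r$ it tends to $1$, by Proposition \ref{prop:euclid} and Theorem \ref{thm:vol}(b). It therefore tends to $1$ uniformly for $r$ in bounded intervals. By Theorem \ref{thm:vol}(b), any limit of the rescaled spaces is an $\RCD(0,n)$ space whose balls about the base point have Euclidean volume. It is $\R^n$ by Theorem \ref{thm:vol}(c).
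\end{proof}

\subsection{The Albanese map}
We omit the index $i$ when a single space is involved. For a map $u:Y\to\R^n$ and $\xi\in\R^n$, write $v_\xi:=\langle\xi,u\rangle$ and $M_\xi:=M_{v_\xi}$.

\begin{lemma}\label{lem:alb}
One can identify $\Lambda$ with a lattice in $\R^n$ and find a $1$-Lipschitz map $u:Y\to\R^n$ with harmonic components such that $u(\gamma x)=u(x)+\gamma$ for all $\gamma\in\Lambda$. Moreover, for all $x\in Y$, $\xi\in\R^n$ and integers $k\ge1$,
\begin{equation}\label{eq:large}
M_\xi(x,3)\ge c_0|\xi|,\qquad M_\xi(x,k)\le k\,M_\xi(x,3).
\end{equation}
\end{lemma}

\begin{proof}
Start from any identification $\Lambda=\Z^n$. Fix $p\in Y$, let $\chi_\gamma:=(2-\sfd(\gamma p,\cdot))_+$, and set
\[
f:=\sum_{\gamma\in\Lambda}\chi_\gamma\,\gamma\Big/\sum_{\gamma\in\Lambda}\chi_\gamma .
\]
This map is locally Lipschitz and satisfies $f(\gamma x)=f(x)+\gamma$. The gradient of each component $f_j$ therefore descends to a bounded vector field $F_j$ on $X$. By the Poincar\'e inequality \cite{Raj} and the Riesz representation theorem, there is $h_j\in W^{1,2}(X)$ with
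\[
\int_X\langle F_j+\nabla h_j,\nabla\phi\rangle\,d\mm=0\qquad\text{for all }\phi\in W^{1,2}(X).
\]
Taking $\phi$ supported in small balls shows that $u_j:=f_j+h_j\circ\pi$ is harmonic on $Y$. The map $u=(u_1,\dots,u_n)$ is equivariant.

The function $|\nabla v_\xi|$ is $\Lambda$-invariant, and the translates of $B_{3/2}(x)$ cover $Y$. Hence \eqref{eq:grad} gives $\Lip(v_\xi)\le C(n)M_\xi(x,3)$ for every $x$. By equivariance, $v_\xi$ is non-constant for $\xi\ne0$, so $\xi\mapsto\Lip(v_\xi)$ is a norm. By John's ellipsoid theorem, after applying a linear automorphism of $\R^n$ to $u$ and $\Lambda$ we have
\[
|\xi|/\sqrt n\le\Lip(v_\xi)\le|\xi|.
\]
Thus $u$ is $1$-Lipschitz and the first inequality in \eqref{eq:large} holds.

For $y\in\bar B_k(x)$, write $y=s_1\cdots s_{k-1}z$ as in Lemma \ref{lem:chain}. By equivariance,
\[
v_\xi(y)-v_\xi(x)=\sum_{j=1}^{k-1}\big(v_\xi(s_jx)-v_\xi(x)\big)+v_\xi(z)-v_\xi(x)\le k\,M_\xi(x,3).\qedhere
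\]
\end{proof}

\subsection{A doubling inequality}
Say that a radius $r$ is \emph{good} for $(x,\xi)$ if
\[
M_\xi(x,2r)\le2^\alpha M_\xi(x,r).
\]

\begin{lemma}\label{lem:blow}
Let $x_i\in Y_i$, $\xi_i\ne0$ and $r_i\in(0,6]$. Suppose that every $r$ with $r_i\le r\le3$ is good for $(x_i,\xi_i)$. Then $M_{\xi_i}(x_i,r_i)>0$, and on the rescaled spaces $(Y_i,\sfd/r_i,x_i)\to(\R^n,0)$ the functions
\[
w_i:=\frac{v_{\xi_i}-v_{\xi_i}(x_i)}{M_{\xi_i}(x_i,r_i)}
\]
subconverge locally uniformly to $\langle e,\cdot\rangle$ for some unit vector $e$.
\end{lemma}

\begin{proof}
Write $M(r):=M_{\xi_i}(x_i,r)$, and let $k\ge0$ be the integer with $3<2^kr_i\le6$. For $0\le j\le k$, the hypothesis gives $M(2^jr_i)\le2^{j\alpha}M(r_i)$. In particular $0<M(3)\le2^{k\alpha}M(r_i)$. For $j>k$, \eqref{eq:large} gives
\[
M(2^jr_i)\le M(6\cdot2^{j-k})\le6\cdot2^{j-k}M(3)\le6\cdot2^{j\alpha}M(r_i).
\]
So, in the rescaled metric, $w_i\le6\cdot2^{j\alpha}$ on $\bar B_{2^j}(x_i)$ for all $j\ge0$. By \eqref{eq:grad}, for each $R\ge1$ and all large $i$ we have $|\nabla w_i|\le C(n)R^{\alpha-1}$ on $B_R(x_i)$.

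By Lemma \ref{lem:flat} and Theorem \ref{thm:stab}, the $w_i$ subconverge to a harmonic function $w$ on $\R^n$ with the same gradient bound. The partial derivatives of $w$ are harmonic and grow sublinearly, since $\alpha<2$. By Liouville's theorem they are constant. Finally, $w(0)=0$ and $\max_{\bar B_1(0)}w=1$, so $w=\langle e,\cdot\rangle$ with $|e|=1$.
\end{proof}

\begin{proposition}\label{prop:doubling}
For large $i$, every $r\in(0,3]$ is good for every $(x,\xi)\in Y_i\times\R^n$. Consequently,
\begin{equation}\label{eq:lower}
M_\xi(x,r)\ge c_1r^\alpha|\xi|\qquad\text{for all }r\in(0,3].
\end{equation}
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are pairs $(x_i,\xi_i)$ for which the set of bad radii in $(0,3]$ is non-empty. Necessarily $\xi_i\neq0$. Choose a bad radius $t_i$ larger than half the supremum of this set. Lemma \ref{lem:blow} applies with $r_i=2t_i$ and gives, along a further subsequence,
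\[
2^{-\alpha}>\frac{M_{\xi_i}(x_i,t_i)}{M_{\xi_i}(x_i,2t_i)}\longrightarrow\max_{\bar B_{1/2}(0)}\langle e,\cdot\rangle=\frac12 .
\]
This contradicts $\alpha>1$.

For \eqref{eq:lower}, choose $k$ with $3<2^kr\le6$. Then
\[
c_0|\xi|\le M_\xi(x,3)\le2^{k\alpha}M_\xi(x,r)\le36\,r^{-\alpha}M_\xi(x,r).\qedhere
\]
\end{proof}

\subsection{The Albanese map is a bi-H\"older homeomorphism}

\begin{proof}[Proof of the third claim]
Put $c:=c_1/4$.

\textbf{Step 1.} Local injectivity. We claim that, for large $i$,
\begin{equation}\label{eq:holder}
|u(x)-u(y)|\ge2c\,\sfd(x,y)^\alpha\qquad\text{whenever }\sfd(x,y)\le1 .
\end{equation}
Suppose that this fails along a subsequence at points $x_i,y_i$, and put $r_i:=\sfd(x_i,y_i)\in(0,1]$. Pass to a further subsequence and rotate $\R^n$ so that, under the convergence $(Y_i,\sfd/r_i,x_i)\to(\R^n,0)$, the points $y_i$ tend to the first basis vector $e_1$. For $j=2,\dots,n$, choose $y_{i,j}\in Y_i$ tending to $e_j$.

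There is a unit vector $\xi_i$ orthogonal to the $n-1$ vectors $u(y_{i,j})-u(x_i)$. By Proposition \ref{prop:doubling}, Lemma \ref{lem:blow} applies to $x_i$, $\xi_i$ and $r_i$. The resulting limit $\langle e,\cdot\rangle$ vanishes at $e_2,\dots,e_n$. Hence $e=\pm e_1$ and $|w_i(y_i)|\to1$. By \eqref{eq:lower}, for large $i$ in the subsequence,
\[
|u(y_i)-u(x_i)|\ge|v_{\xi_i}(y_i)-v_{\xi_i}(x_i)|\ge\tfrac12M_{\xi_i}(x_i,r_i)\ge2c\,r_i^\alpha ,
\]
a contradiction. From now on, fix $i$ so large that \eqref{eq:lower} and \eqref{eq:holder} hold.

\textbf{Step 2.} Openness. We claim that
\begin{equation}\label{eq:open}
u(B_\rho(x))\supset B_{c\rho^\alpha}(u(x))\qquad\text{for all }x\in Y,\ \rho\in(0,1].
\end{equation}
Let $|z-u(x)|<c\rho^\alpha$, and let $y$ minimise $|u-z|$ on $\bar B_\rho(x)$. By \eqref{eq:holder}, $|u-z|>c\rho^\alpha$ at points at distance $\rho$ from $x$, so $y\in B_\rho(x)$. Put $\xi:=z-u(y)$. For $y'$ near $y$, expanding the inequality $|u(y')-z|^2\ge|\xi|^2$ gives
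\[
v_\xi(y')-v_\xi(y)\le\tfrac12|u(y')-u(y)|^2\le\tfrac12\sfd(y,y')^2 .
\]
By \eqref{eq:lower}, $c_1r^\alpha|\xi|\le M_\xi(y,r)\le r^2/2$ for all small $r$. Since $\alpha<2$, this forces $\xi=0$, that is, $u(y)=z$.

\textbf{Step 3.} Conclusion. By Steps 1 and 2, $u$ is a local homeomorphism. It is proper, because it is equivariant, $Y/\Lambda$ is compact and $\Lambda$ is discrete in $\R^n$. Hence it is a covering map. Since $Y$ is connected and $\R^n$ is simply connected, $u$ is a homeomorphism. It descends to a $1$-Lipschitz homeomorphism
\[
\cA:X=Y/\Lambda\longrightarrow T:=\R^n/\Lambda .
\]

Given $x,y\in X$, choose lifts $\tilde x,\tilde y\in Y$ with $|u(\tilde x)-u(\tilde y)|=\sfd_T(\cA x,\cA y)$. If this number is less than $c$, then \eqref{eq:open} and the injectivity of $u$ give $\sfd(\tilde x,\tilde y)<1$, so \eqref{eq:holder} yields $\sfd_T(\cA x,\cA y)\ge c\,\sfd(x,y)^\alpha$. If it is at least $c$, the same inequality holds because $\diam(X)=1$.
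\end{proof}

\begin{remark}[The case $N=1$]\label{rem:one}
An $\RCD^*(K,1)$ space is also $\RCD^*(K,3/2)$. Theorem \ref{thm:betti} and the first two claims of Theorem \ref{thm:main} for $N=1$ therefore follow from the case $N=3/2$. If $\be(X)=1$, then $X$ is a circle by \cite[Corollary 1.2]{KL}, and $\mm$ is a multiple of $\cH^1$ by Theorem \ref{thm:honda}. The third claim holds with $\cA$ the identity.
\end{remark}

\begin{remark}[The smooth case]
If $X$ is a closed Riemannian $N$-manifold, then $u$ is smooth. A critical point $x$ of $v_\xi$, with $\xi\ne0$, would give $M_\xi(x,r)=O(r^2)$, contradicting \eqref{eq:lower}. Thus $\cA$ is a diffeomorphism. This recovers the theorem of \cite{Col,CC} in the form obtained in \cite{CMT}.
\end{remark}

\end{document}
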